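# Clifford extensions and blocks with simple first Hochschild cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the first Hochschild cohomology of a block algebra of a finite group is a simple Lie algebra if and only if the block is nilpotent with elementary abelian defect group of order at least 3. This removes the assumption of a single simple module from a theorem of Linckelmann and Rubio y Degrassi.

## 1. Introduction

The outer derivations of a block algebra $B$ form the Lie algebra $\mathrm{HH}^1(B)$. If $B$ is nilpotent with elementary abelian defect group of order $p^n$, this is the Jacobson–Witt algebra $W_n=\mathrm{Der}(k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p))$, which is simple when $p^n\ge 3$. Linckelmann and Rubio y Degrassi [LR] proved the converse for blocks with only one simple module. They left open whether a block with several simple modules can have a simple $\mathrm{HH}^1$.

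We show that it cannot. A Lie-theoretic argument reduces the question to a statement about traces on $B$. To construct these traces we adopt the point of view of Coconeţ, Marcus and Todea [CMT]: residual Clifford extensions are graded endomorphism algebras of induced modules, and the stabilizers of these modules act on them. This lets us lift traces from Clifford extensions compatibly with automorphisms, and so reduce to simple groups.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $G$ is a finite group. We write $R'$, $\Phi(R)$ and $\exp R$ for the derived subgroup, Frattini subgroup and exponent of a $p$-group $R$. Our references are [Li] for blocks, and [CE], [GLS] for groups of Lie type.

The Lie algebra $\mathrm{HH}^1(B)$ has been studied for abelian and for normal defect groups in [LW1] and [LW2]. The use of its module structure over the center comes from [LR]. Non-Schur elements were introduced in [FJL], and were related to the Batalin–Vilkovisky operator of a block in [ABR], building on [BKL]. Antrobus [An] introduced their analogue for fusion systems, and proved Theorem 1.3 below for $p>5$ and for abelian defect groups. At small primes his criterion can fail, and the Clifford extensions take its place.

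Section 2 collects background, and Section 3 contains the Lie-theoretic argument. Section 4 gives local criteria, and Section 5 the reduction to simple groups. These are treated in Sections 6 and 7, and the proofs are completed in Section 8.

**Definition 1.1.** Let $A$ be a symmetric algebra with symmetrizing form $\tau$. For a derivation $D$ of $A$, the form $\tau\circ D$ vanishes on commutators. Hence there is a unique $\Delta(D)\in Z(A)$ with
$$\tau(D(a))=\tau(\Delta(D)a)\qquad (a\in A).$$
The induced map $\Delta:\mathrm{HH}^1(A)\to Z(A)$ is the degree one *Batalin–Vilkovisky operator*. For blocks we use the standard form $\tau$.

Our main result is the following.

**Theorem 1.2.** *Let $B$ be a block algebra of $kG$ with defect group $P$. The following are equivalent.*

1. *$\mathrm{HH}^1(B)$ is a simple Lie algebra.*
2. *$\mathrm{HH}^1(B)$ is nonzero and perfect, and has no nonzero abelian ideal.*
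3. *$B$ is nilpotent, and $P$ is elementary abelian of order at least $3$.*

The classification of finite simple groups enters only through an auxiliary statement.

**Theorem 1.3.** *If $P\ne1$, then $\Delta$ is nonzero on $\mathrm{HH}^1(B)$.*

## 2. Preliminaries

**2.1.** A *twisted group algebra* of $G$ is a crossed product $A=\bigoplus_{g\in G}A_g$ with $A_1=k$. It is a direct factor of the group algebra of a central extension of $G$ by a $p'$-group, so block theory applies to it. We write $A_H$ for the subalgebra belonging to $H\le G$. We identify each $p$-subgroup of $G$ with its unique lift to the group of homogeneous units.

The projection $\tau:A\to A_1$ is a symmetrizing form. The map $z\mapsto\tau(z\,\cdot)$ identifies $Z(A)$ with the space of symmetric linear forms, and it inverts supports.

For a block $b$ of $A$, let $\Gamma=\Gamma(b)$ be the group of algebra automorphisms of $A$ which permute the homogeneous components and fix $b$. This group is finite, and it contains the conjugations by homogeneous units.

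**2.2.** Every $z\in Z(A)$ is uniquely a sum $z=\sum_u uz_u$. Here $u$ runs over the $p$-elements of $G$, and $z_u\in Z(A_{C_G(u)})$ has $p$-regular support. Brauer's second main theorem takes the form
$$(zb)_u=z_u\,\mathrm{Br}_u(b)\tag{1}$$
(see [Kü2]). In particular, multiplication by a block idempotent preserves the central elements with $p$-regular support.

A *$b$-Brauer element* is a pair $(u,e)$, where $u$ is a $p$-element and $e$ is a block of $A_{C_G(u)}$ with $e\,\mathrm{Br}_u(b)=e$. The defect groups of $e$ are conjugate into a defect group $P$ of $b$. If $u\in P$ is fully centralized in the fusion system of $b$, then the corresponding block $e$ has defect group $C_P(u)$.

**2.3.** Let $N\trianglelefteq G$, and let $b$ cover the block $c$ of $A_N$. Then $c$ has a defect group conjugate to $P\cap N$. Moreover, $xb\neq0$ whenever $0\ne x\in A_Nc$. Indeed, $cAb$ is a projective $A_Nc$-module having every simple $A_Nc$-module as a quotient, so it is faithful.

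**2.4.** Let $V$ be a simple $A_N$-module with stabilizer $G_V$, and put
$$M_V=A\otimes_{A_N}V,\qquad \mathcal E_V=\mathrm{End}_A(M_V)^{\mathrm{op}}.$$
Then $\mathcal E_V$ is a twisted group algebra of $G_V/N$. It is the residual Clifford extension of the projective cover of $V$; see [CMT, Section 2] and [Da]. The bimodule $M_V$ is $G/N$-graded and free over $\mathcal E_V$. As $V$ runs over representatives of the $G$-orbits, these bimodules induce a Morita equivalence between $\bar A=A/J(A_N)A$ and $\prod_V\mathcal E_V$.

**2.5.** Let $A$ be a symmetric algebra, let $D,D'$ be derivations, and let $z\in Z(A)$. Applying $\tau$ to $D(za)=D(z)a+zD(a)$ gives the first of the following identities, and the second follows from it:
$$\Delta(zD)=z\Delta(D)-D(z),\tag{2}$$
$$\Delta([D,D'])=D(\Delta(D'))-D'(\Delta(D)).\tag{3}$$
For $A=kG$, the image of $\Delta$ contains the class sum of every $g$ for which some homomorphism $C_G(g)\to\mathbb F_p$ is nonzero at $g$. This is [BKL, Theorem 1.1]; see also [ABR, Section 3].

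## 3. Derivations and the center

**Proposition 3.1.** *Let $A$ be an indecomposable symmetric $k$-algebra with center $\mathcal Z$. Assume that $\mathfrak L=\mathrm{HH}^1(A)$ is perfect and has no nonzero abelian ideal. Then one of the following holds.*

(a) $\Delta=0$.

(b) $\mathcal Z\cong k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ *for some $n$, and* $J(A)=J(\mathcal Z)A$.

*Proof.* The algebra $\mathcal Z$ is local, so it has a largest proper $\mathfrak L$-stable ideal $I$. The formula $[D,zD']=D(z)D'+z[D,D']$ shows that each $I^m\mathfrak L$ is a Lie ideal, and that $[I^m\mathfrak L,I^m\mathfrak L]\subseteq I^{2m}\mathfrak L$. If $I\mathfrak L\neq0$, the last nonzero term of this chain is an abelian ideal. Hence $I\mathfrak L=0$.

Suppose that $I=J(\mathcal Z)$. By (2), $D(z)=z\Delta(D)$ for all $z\in J(\mathcal Z)$ and $D\in\mathfrak L$. Thus $\mathfrak L$ acts on $J(\mathcal Z)$ by commuting operators. Being perfect, it acts trivially on $\mathcal Z=k\oplus J(\mathcal Z)$. By (3), $\Delta$ vanishes on $[\mathfrak L,\mathfrak L]=\mathfrak L$, and (a) holds.

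Otherwise $J(\mathcal Z)$ is not stable, so there are $x\in J(\mathcal Z)$ and a derivation $D$ such that $D(x)$ is a unit. For $z\in I$ the derivation $zD$ is inner, so $zD(x)=0$. Hence $I=0$, and $\mathcal Z$ is differentiably simple. By Harper's theorem [Ha], it has the form stated in (b). In particular, its socle has dimension one.

We claim that $A$ is free over $\mathcal Z$. Take a minimal generating set $a_1,\dots,a_r$ of the $\mathcal Z$-module $A$. The coefficients of all the relations $\sum z_ia_i=0$ generate an ideal contained in $J(\mathcal Z)$. Applying a derivation to a relation shows that this ideal is $\mathfrak L$-stable. So it is zero, which proves the claim.

Since $A$ is symmetric, $\mathcal Z\cap\mathrm{soc}(A)$ is nonzero, so it equals $\mathrm{soc}(\mathcal Z)$. Thus $J(A)$ annihilates $\mathrm{soc}(\mathcal Z)$. By freeness, the annihilator of $\mathrm{soc}(\mathcal Z)$ in $A$ is $J(\mathcal Z)A$. This gives (b). ∎

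## 4. Non-Schur elements and fusions

In this section $A$ is a twisted group algebra of $G$, and $b$ is a block with defect group $P\ne1$.

**4.1.** Following [ABR], we call $g\in G$ *extra non-Schur* if some homomorphism $C_G(g)\to\mathbb F_p$ is nonzero at $g$. By transfer, this means that $g_p\notin\Phi(R)$, where $R$ is a Sylow $p$-subgroup of $C_G(g)$. Two consequences will be used often.

(a) If the image of $g$ in a quotient of $G$ is extra non-Schur, then so is $g$.

(b) If $g\in H\le G$ and $H$ contains a Sylow $p$-subgroup of $C_G(g)$, then $g$ is extra non-Schur in $H$ if and only if it is so in $G$.

**Definition 4.2.** Let $\mathfrak N(A)$ be the space of central elements supported on extra non-Schur elements. The block $b$ *satisfies* (N) if $\mathfrak N(A)\cap Ab$ contains a nonzero element fixed by $\Gamma$.

Call $x\in Z(A_{C_G(u)})$ *$u$-small* if $\mathrm{Br}_R(x)=0$ for every $p$-subgroup $R\le C_G(u)$ with $u\in\Phi(R)$. Then $z\in\mathfrak N(A)$ if and only if each $z_u$ is $u$-small.

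**Proposition 4.3.** *Let $(u,e)$ be a $b$-Brauer element. Suppose that $Z(A_{C_G(u)})e$ contains a nonzero $u$-small element $x$ with $p$-regular support, fixed by the stabilizer $\Gamma_{(u,e)}$. Then $b$ satisfies* (N).

*Proof.* Let $z=\sum_{\gamma\in\Gamma/\Gamma_{(u,e)}}{}^\gamma(ux)$. It is fixed by $\Gamma$, hence central. It lies in $\mathfrak N(A)$, and in $Ab$ by (1). Finally, $ez_u=x\ne0$. ∎

**4.4.** A $b$-Brauer element $(u,e)$ is *fusion non-Schur* if $u\notin\Phi(D)$, where $D$ is a defect group of $e$; compare [An]. In that case Proposition 4.3 applies with $x=e$. The criteria below are variants of those in [ABR, Section 3].

**Proposition 4.5.** *There is a fusion non-Schur element in each of the following cases.*

(a) *Some element of $P$ is extra non-Schur in $G$, or $Z(P)\not\le\Phi(P)$.*

(b) *Some $b$-Brauer element $(u,e)$ with $u\ne1$ has an abelian defect group.*

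(c) *Some $b$-Brauer element $(u,e)$ has a defect group $D$ with $\exp D'<|u|=\exp D$.*

(d) *$|P|\le p^3$ or $|P|=16$, unless $p$ is odd, $P\cong p^{1+2}_+$, and every element of $P$ is fused into $Z(P)$.*

*Proof.* Part (a) is clear.

For (b), choose such a pair with $u$ of maximal order, and let $D$ be a defect group of $e$. Suppose $u=v^p$ with $v\in D$. An $e$-Brauer element $(v,f)$ is then a $b$-Brauer element with abelian defect group, a contradiction. Thus $u\notin\Phi(D)$.

For (c), let $m=|u|$. If $u\in\Phi(D)$, then $u=v^pc$ with $v\in D$ and $c\in D'$. Since $u$ is central in $D$, we get $c^{m/p}=u^{m/p}\ne1$, a contradiction.

For (d), assume that $P$ is nonabelian. If $\exp P\ge p^2$, take $u$ of maximal order. Then $|D:\langle u\rangle|\le p^2$, so $|D'|\le p$ and (c) applies. Otherwise $P\cong p^{1+2}_+$, and (b) applies to any fully centralized noncentral element. ∎

**Proposition 4.6.** *Assume that $G$ is nonabelian simple, $p\le5$ and $|P|=p^3$. If $\mathrm{Out}(G)=1$, or if $b$ is the principal block of $kG$, then $b$ satisfies* (N).

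*Proof.* We may assume that we are in the exceptional case of 4.5(d). Let $Z(P)=\langle u\rangle$, and let $(u,e)$ be a $b$-Brauer element with defect group $P$.

Let $\bar e$ be the corresponding block for $C_G(u)/\langle u\rangle$. Its inertial quotient $E\le \mathrm{SL}_2(p)$ acts freely on the nontrivial elements of $P/\langle u\rangle$. By the classification of fusion systems on $p^{1+2}_+$ in [RV], we have $|E|\in\{4,8\}$ if $p=3$, and $|E|=24$ if $p=5$. Hence
$$k(\bar e)-l(\bar e)=(p^2-1)/|E|\le2.$$
A block with one simple module and at most four irreducible characters has a defect group whose order is the number of these characters [Kü1]. Therefore $l(e)=l(\bar e)\ge2$.

The group $\Gamma_{(u,e)}$ either acts on $A_{C_G(u)}$ by inner automorphisms or fixes the trivial module. So it has at least two orbits on the simple modules of $e$.

Let $U$ be the space of elements of $Z(A_{C_G(u)})e$ with $p$-regular support. It has a basis given by the irreducible Brauer characters of $e$, so $\Gamma_{(u,e)}$ fixes a subspace of dimension at least two. On the other hand, $\dim\mathrm{Br}_P(U)\le 1$, because the blocks of $A_{C_G(P)}$ associated with $e$ are conjugate and each has one simple module.

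Hence some nonzero fixed element $x\in U$ has $\mathrm{Br}_P(x)=0$. Proper subgroups of $P$ are elementary abelian, so $x$ is $u$-small. Now apply Proposition 4.3. ∎

## 5. Clifford extensions and the reduction to simple groups

We keep the notation of Section 4.

**Proposition 5.1.** *Let $N$ be a characteristic subgroup of $G$ with $P\not\le N$. If the blocks of positive defect of the algebras $\mathcal E_V$ in 2.4 satisfy* (N)*, then so does $b$.*

*Proof.* If $\bar Ab$ were semisimple, every simple $Ab$-module would be a summand of some $M_V$, hence relatively $N$-projective. But some simple $Ab$-module has vertex $P$. So $\bar Ab$ has a block $\bar c$ which is not a simple algebra. It corresponds to a block $c$ of positive defect of some $\mathcal E_V$.

Let $\lambda$ be the symmetric form on $\mathcal E_Vc$ provided by (N). Define
$$\psi(a)=\lambda\big(\mathrm{tr}_{\mathcal E_V}(a\mid M_V)\big)\qquad(a\in A).$$
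By the Morita equivalence in 2.4, $\psi$ is a nonzero symmetric form which factors through $\bar A\bar c$.

We first determine its support. Put $M_0=A_{G_V}\otimes_{A_N}V\cong V\otimes_k\mathcal E_V$. For $y\in G_V$, the trace on $M_0$ of an element of $A_y$ has degree $yN$. Choose units $\hat x\in A_x$. Since $M_V=\bigoplus_{x\in G/G_V}\hat xM_0$, for $a\in A_g$ we have
$$\psi(a)=\sum_{x\in G/G_V,\ g^x\in G_V}\lambda\big(\mathrm{tr}_{\mathcal E_V}(\hat x^{-1}a\hat x\mid M_0)\big).$$
A Sylow $p$-subgroup $R$ of $C_G(g)$ centralizes $a$, so the summands are constant on the $R$-orbits of cosets. Only the cosets with $R^x\le G_V$ can therefore contribute. If $\psi(a)\ne0$, then for one such $x$ the element $g^xN$ is extra non-Schur in $G_V/N$. By 4.1, $g$ is extra non-Schur in $G$.

Next, let $\gamma\in\Gamma$ fix $\bar c$. After composing it with an inner automorphism, we may assume that ${}^\gamma V\cong V$. A $\gamma$-semilinear bijection of $V$ induces one of $M_V$, which permutes the homogeneous components. Conjugation by this bijection is an element of $\Gamma(c)$, so it fixes $\lambda$. Hence $\gamma$ fixes $\psi$.

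The forms ${}^\gamma\psi$, for $\gamma\in\Gamma/\Gamma_{\bar c}$, belong to distinct blocks of $\bar Ab$. Their sum is the required element. ∎

**Proposition 5.2.** *Let $N$ be a characteristic subgroup containing $P$, and let $b$ cover the block $c$ of $A_N$. If $c$ satisfies* (N)*, then so does $b$.*

*Proof.* Let $x$ be the element provided by (N) for $c$, and put $z=\sum_{\gamma\in\Gamma/\Gamma_c}{}^\gamma x$. Then $zb$ is fixed by $\Gamma$, and $czb=xb\ne0$ by 2.3.

Let $R\le C_G(u)$ be a $p$-subgroup with $u\in\Phi(R)$. By (1),
$$\mathrm{Br}_R((zb)_u)=\mathrm{Br}_R(z_u)\,\mathrm{Br}_R(b).$$
The first factor vanishes if $R\le N$, and the second vanishes otherwise. Thus $zb\in\mathfrak N(A)$. ∎

**Corollary 5.3.** *If* (N) *holds for all blocks of positive defect of twisted group algebras of nonabelian simple groups, then it holds for all blocks of positive defect of twisted group algebras.*

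*Proof.* We use induction on $|G|$. By Propositions 5.1 and 5.2, we may assume that $G$ is characteristically simple. By 4.5(b), we may assume that $G=S_1\times\dots\times S_n$ with the $S_i$ nonabelian simple.

Then $A=\bigotimes_i A_{S_i}$ and $b=\bigotimes_i c_i$, where $c_1$, say, has positive defect. Let $x$ be provided by (N) for $c_1$. The element $xb$ lies in $\mathfrak N(A)$ by 4.1(a), and it is fixed by the stabilizer of $S_1$ in $\Gamma$. The elements of its support have their $p$-parts in $S_1\setminus\{1\}$. So its distinct $\Gamma$-translates have disjoint supports, and we take their sum. ∎

## 6. Groups of Lie type in non-defining characteristic

Algebraic groups in this section are defined in characteristic different from $p$ and carry a Frobenius endomorphism $F$. We write $K=\mathbf K^F$, and similarly for other letters.

**6.1.** A connected reductive group $\mathbf K$ has *type* $(*)$ if each $F$-simple factor of its derived group has one of the following rational types:

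- $A_n(q')$ with $p\mid q'-1$;
- ${}^2A_n(q')$ with $p\mid q'+1$;
- $B_n$, $C_n$, $D_n$ or ${}^2D_n$, with $p=2$.

This property passes to $F$-stable Levi subgroups. Let $\mathbf K$ have type $(*)$, and let $s$ be a semisimple $p'$-element of the finite dual group. Its connected centralizer is a Levi subgroup; let $\mathbf L\le\mathbf K$ be dual to it. We use the following known facts.

(a) The series $\mathcal E_p(K,s)$ is a union of blocks, and $\mathcal E_p(K,1)$ is a single block [CE, Theorems 9.12, 21.14 and 22.9].

(b) If $Z(\mathbf K)$ is connected, then $\mathcal E_p(K,s)$ is a single block, by (a) for $\mathbf L$ and the Morita equivalence of [BR]. In general, therefore, the blocks in $\mathcal E_p(K,s)$ are permuted transitively by $\tilde K$, where $\mathbf K\le\tilde{\mathbf K}$ is a regular embedding.

(c) Suppose that the centralizer of $s$ has cyclic component group. Then every block in $\mathcal E_p(K,s)$ has a Sylow $p$-subgroup of $L$ as a defect group. Its fusion is induced by elements of a group $N\le N_K(\mathbf L)$ which contains $L$ with index prime to $p$. This follows from (a) and [BDR, Theorem 7.7]; see also [Ru].

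**Proposition 6.2.** *If $\mathbf K$ has type $(*)$, there is an element $\eta\in Z(kK)$ with $p$-regular support such that:*

(a) *$\eta$ is fixed by every bijective endomorphism of $\mathbf K$ commuting with $F$;*

(b) *$c\eta\ne0$ for every block $c$ of $kK$;*

(c) *$\mathrm{Br}_R(\eta)=0$ for every nonabelian $p$-subgroup $R$ of $K$.*

*Proof.* For each class of elements $s$ as in 6.1, take a maximally split torus in the connected centralizer of $s$. Let $(\mathbf T,\theta)$ be the dual pair; it is unique up to conjugacy. Put
$$\eta_s=\sum_{g\ p\text{-regular}}R_{\mathbf T}^{\mathbf K}(\theta)(g^{-1})\,g\in Z(kK),\qquad \eta=\sum_s\eta_s .$$
Within each series, we have chosen the pairs with $\theta$ of $p'$-order and $\mathbf T$ of maximal rational rank. The endomorphisms in (a) preserve this description, which proves (a).

The element $\eta_s$ lies in the sum of the blocks in $\mathcal E_p(K,s)$. Its coefficient at a regular unipotent element is $1$, by [DL, Theorem 9.16]. It is also $\tilde K$-invariant, so (b) follows from 6.1(b).

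For (c), let $Y$ be the Deligne–Lusztig variety with $K\times T$-action, and let $X=Y/T_p$. Writing $\mathcal L$ for Lefschetz numbers, we have
$$R_{\mathbf T}^{\mathbf K}(\theta)(g)=|T_{p'}|^{-1}\sum_{t\in T_{p'}}\theta(t)^{-1}\mathcal L((g,t),X).$$
Suppose that $R$ centralizes the $p$-regular element $g$, and put $h=(g,t)$. For $x\in Z(R)$ of order $p$,
$$\mathcal L(h,X)\equiv\mathcal L(hx,X)=\mathcal L(h,X^x)\pmod p,$$
where the equality follows from [DL, Theorem 3.2]. By induction on $|R|$, we get $\mathcal L(h,X)\equiv\mathcal L(h,X^R)\pmod p$.

If $X^R$ is nonempty, then $R$ fixes a point of the flag variety. It is then a finite subgroup of a Borel subgroup, of order prime to the defining characteristic, so it is abelian. ∎

**6.3.** Let $\mathbf G$ be simple and simply connected, with $S=G/Z(G)$ simple. Put $Z=Z(G)_p$, and use bars for images in $\bar G=G/Z$. Let $b$ be a block of $k\bar G$ with defect group $\bar P=P/Z\ne1$.

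The algebra $k\bar G$ is a product of twisted group algebras of $S$. The corresponding group $\Gamma$ is induced by bijective endomorphisms of $\mathbf G$ commuting with $F$ [GLS, Theorem 2.5.1]. So we may verify (N) in $k\bar G$, using these endomorphisms.

Let $(\bar u,e)$ be a $b$-Brauer element with $\bar u\ne1$. The group $\mathbf H=C_{\mathbf G}(u)$ is connected reductive, and $\bar H$ is normal in $C_{\bar G}(\bar u)$. Call $(\bar u,e)$ *admissible* if the following two conditions hold.

(i) The defect groups of $e$ lie in $\bar H$.

(ii) $\mathbf H$ has no component of type $E_7$ if $p=2$, and none of type $E_6$ if $p=3$.

Condition (i) holds whenever $u$ is not $G$-conjugate to any $uz$ with $1\ne z\in Z$.

**Proposition 6.4.** *If there is an admissible Brauer element, then $b$ satisfies* (N).

*Proof.* Let $\mathbf K$ be the product of $Z(\mathbf H)^\circ$ and the $F$-simple factors of type $(*)$. Let $\mathbf M$ be the product of the other factors. By (ii), $Z(\mathbf M)^F$ is a $p'$-group, and hence so are $K\cap M$ and $H/KM$. In particular, $u\in K$ and $Z\le K$.

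Every $p$-element $w\in\bar H$ is uniquely a product $w_Kw_M$ of $p$-elements of $\bar K$ and $\bar M$. The map $w\mapsto w_K$ is a homomorphism on each $p$-subgroup, and it commutes with conjugation by $C_{\bar G}(\bar u)$.

Let $\bar\eta\in k\bar K$ be the image of the element from Proposition 6.2, and put $x=e\bar\eta$. The map $kK\to k\bar K$ is injective on elements with $p$-regular support. So $x\ne0$, by 6.2(b) and 2.3. Moreover, $x$ has $p$-regular support and is fixed by $\Gamma_{(\bar u,e)}$.

Choose $j\ge0$ maximal such that some $v\in\bar K$ satisfies
$$v^{p^j}=\bar u\quad\text{and}\quad\mathrm{Br}_v(x)\ne0.$$
Choose a block $f$ of $kC_{\bar G}(v)$ with $x'=f\,\mathrm{Br}_v(x)\neq0$. Then $(v,f)$ is a $b$-Brauer element. Its stabilizer in $\Gamma$ fixes $(\bar u,e)$, and hence fixes $x'$. By Proposition 4.3, it remains to show that $x'$ is $v$-small.

Let $R\le C_{\bar G}(v)$ be a $p$-subgroup with $v\in\Phi(R)$, and suppose that $\mathrm{Br}_R(x')\ne0$. Then $\mathrm{Br}_R(x)\ne0$, so $R\le\bar H$ by (i). Every element of $C_{\bar G}(\bar u)$ centralizing $R$ also centralizes its projection $R_K$. Therefore $\mathrm{Br}_{R_K}(x)\ne0$, and $R_K$ is abelian by 6.2(c).

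Now $v=v_K\in\Phi(R_K)$, so $v=w^p$ for some $w\in R_K$. Since $\mathrm{Br}_w(x)\ne0$, this contradicts the choice of $j$. ∎

**6.5.** We need an observation on root elements. Let $\mathbf X$ be simple and simply connected, let $\alpha$ be a long root, and let $u=\alpha^\vee(\zeta)$ have order $m\ge3$. *If $u$ is conjugate to $uz$ with $1\ne z\in Z(\mathbf X)$, then $(\mathbf X,m)$ is $(A_1,4)$ or $(A_2,3)$.*

Indeed, $uz=\gamma^\vee(\zeta)$ for a long root $\gamma\ne\alpha$. Thus $\langle\beta,\alpha^\vee\rangle\equiv\langle\beta,\gamma^\vee\rangle\pmod m$ for all roots $\beta$. Recall that $|\langle\beta,\alpha^\vee\rangle|\le1$ when $\beta\ne\pm\alpha$.

If $\gamma=-\alpha$, then $m=4$ and no root has $\langle\beta,\alpha^\vee\rangle=1$. So the type is $A_1$.

Otherwise, taking $\beta=\alpha$ shows that $m=3$ and that $\alpha,\gamma$ generate a subsystem $A_2$. For $\beta$ outside this subsystem, its values on $\alpha^\vee$ and $\gamma^\vee$ are equal, and their sum has absolute value at most $1$. So both values vanish, and the type is $A_2$.

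**Proposition 6.6.** *Every block $b$ as in 6.3 satisfies* (N).

*Proof.* Assume that $b$ has neither an admissible nor a fusion non-Schur Brauer element. We derive a contradiction in each of five cases.

*Case 1: $Z\ne1$ and $\mathbf G$ is classical.* Then $\mathbf G$ has type $(*)$. The component group in 6.1(c) is cyclic in type $A$, and trivial in the other types. Take $\mathbf L$ and $N$ as there, with $P\le L$. Write $L_0=[\mathbf L,\mathbf L]^F=\prod_iK_i$, where the $K_i$ come from the $F$-simple factors.

The group $\bar N$ has no extra non-Schur $p$-element. Otherwise, a fully centralized conjugate of it in $\bar P$ would be fusion non-Schur. By 4.1, it follows that $p\nmid|L:L_0Z|$. In particular, $L_0\ne1$. By 4.1 again, $K_1/Z(K_1)$ has no extra non-Schur $p$-element, so its Sylow $p$-subgroups are nonabelian.

Let $u$ have maximal $p$-power order in a long root subgroup $\mathrm{SL}_2(q')$ of $K_1$. Its order is at least $3$. The two exceptions in 6.5 would give $K_1/Z(K_1)$ abelian Sylow $p$-subgroups. Hence no element of $L$ conjugates $u$ to $uz$ with $1\ne z\in Z$. The same holds for all $N$-conjugates of $u$, so a fully centralized conjugate of $\bar u$ in $\bar P$ is admissible.

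In Cases 2 and 3, condition (ii) is automatic. So every $u\in P\setminus Z$ is conjugate to some $uz$ with $1\neq z\in Z$. The Brauer character $\chi$ of the minuscule module, of degree $56$ or $27$, therefore vanishes on $P\setminus Z$.

*Case 2: $Z\ne1$, type $E_7$, $p=2$.* Noncentral involutions have $\chi$-value $\pm8$. So $P$ has only one involution, and $\bar P$ is cyclic or dihedral. This contradicts 4.5(b) or 4.5(c).

*Case 3: $Z\ne1$, type $E_6$, $p=3$.* Let $\bar u\in\bar P$ have order $3$. Its centralizer in the adjoint group is disconnected, so $\mathbf H$ has type $D_4T_2$ or $A_2^3$, by [Bo].

Suppose that $\mathbf H=\mathbf D\mathbf T$, where $\mathbf D$ has type $D_4$ and $\mathbf T=Z(\mathbf H)$ is a two-dimensional torus. The group $T_3$ is conjugate into $P$. Since $\chi$ vanishes on $T_3\setminus Z$, its restriction to $T_3$ has $|T_3:Z|$ distinct constituents. But $\mathbf T$ has only six weights on the minuscule module. Hence $T_3=\langle u,Z\rangle$ has order $9$.

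Let $C$ be the preimage of $C_{\bar G}(\bar u)$ in $G$. A Sylow $3$-subgroup of $C/\mathbf D^F$ is nonabelian of order $27$, with center $Z$. Its quotient by $Z$ is elementary abelian, and the image of $u$ there is nontrivial. So $\bar u$ is extra non-Schur, contrary to 4.5(a).

Thus $\mathbf H$ always has type $A_2^3$. Its center is $\langle u,Z\rangle\cong C_3\times C_3$. The three factors $\mathrm{SL}_3$ have distinct centers, so they are $F$-stable, and the product of their fixed-point groups has index $3$ in $H$. For an element $t$ of one factor, with natural Brauer character $\nu$,
$$\chi(t)=9+6\,\mathrm{Re}\,\nu(t).$$
This vanishes only if $t$ is central in that factor. So a defect group of a Brauer element at $u$ meets each factor in its center, and $|C_P(u)|\le27$.

Taking $\bar u\in Z(\bar P)$ gives $|\bar P|\le27$, so $\bar P\cong3^{1+2}_+$ by 4.5(d). Then $P$ has order $81$ and exponent $3$, and it is generated by $Z$ and two further elements. Two-generator groups of exponent $3$ have class at most $2$. Hence $u\in P'Z\le Z(P)$, contradicting $|C_P(u)|\le27$.

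In the remaining cases $Z=1$, so (ii) fails for every nontrivial element of $P$. Thus $(\mathbf G,p)$ is $(E_7,3)$, $(E_8,2)$ or $(E_8,3)$.

*Case 4: type $E_7$, $p=3$.* Every element of order $3$ in $P$ has centralizer $E_6T_1$, and has trace $-25$ on the $56$-dimensional module. Since $56-8\cdot25<0$, there is no subgroup $C_3\times C_3$ in $P$. So $P$ is cyclic, contrary to 4.5(b).

*Case 5: type $E_8$.* Every $z\in P$ of order $p$ has $C_{\mathbf G}(z)=\mathbf E\mathbf A$. Here $\mathbf A\cong\mathrm{SL}_p$, the group $\mathbf E$ has type $E_7$ or $E_6$, and $\mathbf E\cap\mathbf A=\langle z\rangle$.

Suppose that $u\in P$ satisfies $u^p=z$. Failure of (ii) forces $u\in\mathbf A$. Let $D$ be a defect group of a Brauer element $(u,e)$. If $D\cap\mathbf E\neq\langle z\rangle$, choose $v\in (D\cap\mathbf E)\setminus\langle z\rangle$ with $v^p\in\langle z\rangle$. One of $v$ and $uv$ has order $p^2$, with $p$-th power in $\langle z\rangle$, and does not lie in $\mathbf A$. This is impossible, so $D\cap\mathbf E=\langle z\rangle$.

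The central product $\mathbf E^FC_{\mathbf A}(u)^F$ has index $p$ in $C_G(u)$. By 2.3, $|D:D\cap\mathbf A|\le p$. The $p$-subgroups of $C_{\mathbf A}(u)$ are abelian, and $\mathbf E$ centralizes $\mathbf A$. So $D$ is abelian, contrary to 4.5(b).

Hence $P$ is nonabelian of exponent $p$, and so $p=3$. By 4.5(a), $Z(P)\le P'$. Take $1\ne z\in Z(P)$. Noncentral elements of order $3$ in $\mathbf A$ have centralizer $E_7T_1$, so $P\cap\mathbf A=\langle z\rangle$. As before, $P\cap\mathbf E$ has index at most $3$ in $P$, and thus contains $Z(P)$.

Choose $Q\trianglelefteq P$ of order $9$ with $z\in Q\le P\cap\mathbf E$. Choose it central in $P$ if $Z(P)$ is noncyclic. The nontrivial elements of $Q$ have trace $5$ on the Lie algebra, so
$$\dim C_{\mathbf G}(Q)=(248+8\cdot 5)/9=32.$$
Thus $C_{\mathbf E}(Q)$ has dimension $24$, which forces type $A_2^3$. So $\mathbf C=C_{\mathbf G}(Q)$ has type $A_2^4$. The centers of its four factors are the four subgroups of order $3$ of $Q$. Hence each factor is $F$-stable, and $\mathbf C$ has type $(*)$.

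The group $D=C_P(Q)$ is a defect group of a block of $\mathbf C^F$. It meets each factor in its center, as it did for $\mathbf A$. The product of the four finite factors has index $9$ in $\mathbf C^F$, so $|D|\le81$.

By 6.1(c), $D$ contains the Sylow $3$-subgroup of $\mathbf T^F$ for some $F$-stable maximal torus $\mathbf T$ of $\mathbf C$. This subgroup has order at least $3^4$. Hence $D$ is elementary abelian of order $81$, and $|P:D|=3$. An automorphism of order $3$ of $D$ fixes a subgroup of order at least $9$. So $Z(P)$ is noncyclic, $Q$ is central, and $P=D$. This is a contradiction. ∎

## 7. The remaining simple groups

**7.1.** Let $\mathcal S$ consist of the pairs $(S,p)$ with $S$ sporadic, together with the following pairs:

- $p=2$ and $S$ is ${}^2F_4(2)'$, $U_4(3)$, $O_7(3)$ or $G_2(3)$;
- $p=3$ and $S$ is $U_6(2)$, $Sp_6(2)$, $O_8^+(2)$, $G_2(4)$, $F_4(2)$ or ${}^2E_6(2)$.

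For $(S,p)\in\mathcal S$ with nonabelian Sylow $p$-subgroups, we quote the following tabulated data. Parts (a) and (b) come from the centralizers listed in [ATLAS]. Part (c) comes from the block distributions in [ATLAS] and [Mod]; see also [La] for $p=2$.

(a) Let $p$ be odd, and exclude $(Ru,3)$, $(J_4,3)$ and $(Th,5)$. There is a $p$-element $u\ne1$ such that a Sylow $p$-subgroup of $C_S(u)$ is abelian or has $\langle u\rangle$ as a direct factor. In the three excluded cases, $|S|_p=p^3$ and $\mathrm{Out}(S)=1$.

(b) Let $p=2$. There is an element $u$ of maximal $2$-power order $m\ge8$ with $|C_S(u)|_2\le8m$. In $Ly$, every element of order $8$ has this property.

(c) Let $P$ be a nonabelian, non-Sylow defect group of a block of a covering group of $S$ whose center has order prime to $p$. Then one of the following holds:

- $p=2$ and $|P|\le16$;
- $p=2$, $S=Ly$, and $P$ is a Sylow $2$-subgroup of $3.McL$, which contains elements of order $8$;
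- $p=3$, $|P|=27$ and $\mathrm{Out}(S)=1$.

**Proposition 7.2.** *Every block of positive defect of a twisted group algebra of a nonabelian simple group $S$ satisfies* (N).

*Proof.* By 4.5(b), we may assume that the defect group $P$ is nonabelian. We use the classification of finite simple groups and the list of Schur multipliers in [GLS, Section 6.1].

*Alternating groups.* For $n\le7$, apply 4.5(d). Let $n\ge8$. For odd $p$, the group $P$ contains a $p$-cycle; see [Ca] for the double covers. For $p=2$, it is a Sylow subgroup of some $A_{2w}$ with $w\ge3$, so it contains a permutation of cycle type $(4,2)$. These elements are extra non-Schur, and 4.5(a) applies.

*Pairs in $\mathcal S$.* Let $u$ be as in 7.1(b), and let $D$ be a $2$-subgroup of $C_S(u)$ containing $u$. If $D/\langle u\rangle$ has an element of order $4$, then $D$ has an abelian subgroup of index at most $2$, and $|D'|\le4$. Otherwise $D/\langle u\rangle$ is elementary abelian, and $\exp D'\le2$. So 4.5(c) applies whenever $u$ is conjugate into $P$. All the other possibilities in 7.1 are covered by Propositions 4.5 and 4.6.

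*Other groups of Lie type in characteristic $p$.* Here $P$ is a Sylow subgroup [CE, Theorem 6.18]. A regular unipotent element lies in a unique Sylow $p$-subgroup, and lies outside its Frattini subgroup. So it is extra non-Schur, and 4.5(a) applies.

*Suzuki and Ree groups in non-defining characteristic.* Since $P$ is nonabelian, we have $p=3$ and $S={}^2F_4(q)'$. The Schur multiplier is trivial. Every element of order $3$ has centralizer $\mathrm{SU}_3(q)$ in ${}^2F_4(q)$, by [Sh].

Elements of order $9$ therefore have centralizers with abelian Sylow $3$-subgroups. If $P$ contains such an element, then 4.5(b) applies. Otherwise $P$ is an irreducible subgroup of $\mathrm{SU}_3(q)$ of order $27$, so $C_S(P)=Z(P)$. The block is then principal by Brauer's third main theorem, and Proposition 4.6 applies.

*All remaining cases.* Here $S$ is of Lie type in non-defining characteristic, defined by a Frobenius endomorphism. An exceptional multiplier and a nonabelian Sylow $p$-subgroup occur together only for pairs already treated, where $U_4(2)$ at $p=3$ is regarded as $PSp_4(3)$. So the block is one of those in 6.3, and Proposition 6.6 applies. ∎

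## 8. Blocks with simple first Hochschild cohomology

*Proof of Theorem 1.3.* Write $B=kGb$. By Corollary 5.3 and Proposition 7.2, there is a nonzero element $z\in\mathfrak N(kG)\cap B$. By 2.5, $z=\Delta(D)$ for some derivation $D$ of $kG$. Derivations annihilate central idempotents, so $bD$ restricts to a derivation of $B$. By (2), $\Delta(bD)=bz=z\ne0$. ∎

*Proof of Theorem 1.2.* Clearly statement 1 implies statement 2.

Assume statement 2. Then $B$ is not a simple algebra, so $P\ne1$. By Theorem 1.3, alternative (b) of Proposition 3.1 holds. By [OT], a block with $J(B)=J(Z(B))B$ is nilpotent with abelian defect group; see also [LR, 2.1]. Therefore $B$ is Morita equivalent to $kP$, and
$$kP\cong Z(B)\cong k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p).$$
Every element of the radical has $p$-th power zero, so $P$ is elementary abelian. Its order is not $2$, because $W_1$ is solvable in characteristic $2$. This proves statement 3.

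Finally, statement 3 gives $\mathrm{HH}^1(B)\cong\mathrm{HH}^1(kP)\cong W_n$ with $p^n\ge3$, and this Lie algebra is simple. ∎

**Corollary 8.1.** *Suppose that $\mathrm{HH}^1(B)$ is a nonzero direct sum of simple Lie algebras. Then it is a Jacobson–Witt algebra $W_n$, the block $B$ has exactly one simple module, and its defect groups have order $p^n$.*

*Proof.* Such a direct sum satisfies statement 2 of Theorem 1.2. ∎

**Remark 8.2.** For blocks having a fusion non-Schur element, and in particular for blocks with abelian defect groups, the proof of Theorem 1.2 does not use the classification. Perfectness is used only to obtain alternative (a) of Proposition 3.1. We do not know whether it can be omitted from statement 2.
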